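\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\qq{{\bf Q}}
\def\co{\colon\thinspace}
\def\var{[t^{\pm1}]}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Twisted polynomials of cyclic covers]{Cyclic covers, metabelian representations, and twisted Alexander polynomials: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herald, Kirk, and Livingston showed that the twisted Alexander polynomial of a character on the $p$--fold cyclic cover of a knot complement equals that of an explicit $p$--dimensional metabelian representation of the knot group. We prove their theorem directly from the definition of twisted homology. The proof uses two features of the matrices: they permute the coordinate lines cyclically, and the group of the cover acts on the first line by the given character. No induced module is constructed, and no hypothesis of primality or irreducibility is needed.
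\end{abstract}

\maketitle

\section{Introduction}

In 1999 Kirk and Livingston~\cite{kl} extracted a polynomial slicing obstruction from the invariants of Casson and Gordon~\cite{cg}. It is defined on a cyclic cover of the knot complement. Herald, Kirk, and Livingston~\cite{hkl} later showed how to compute it on the complement itself, and in this way proved that sixteen algebraically slice knots of at most 12 crossings are not slice. Their representations have since been used to define twisted Blanchfield pairings~\cite{bcp, mp}, and Dunfield and Gong~\cite{dg} have applied their method, with refinements, to obstruct the sliceness of over two million knots.

\vskip.1in
\noindent{\bf Twisted Polynomials and Covers.}
The passage from the cover $X_p$ to the base $X$ is Theorem~7.1 of~\cite{hkl}. The proof given there has two parts. First, Shapiro's Lemma replaces the homology of $X_p$ by the homology of $X$ with coefficients in an induced module. Second, the induced module is identified with a module given by explicit matrices. For the second part, the character is routed through a semi-direct product $\zz\ltimes V$, Schur's Lemma shows that $\pi_1(X)$ maps onto this group, a naturality proposition moves the induction to $\zz\ltimes V$, and the matrices are computed from coset representatives.

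The later accounts of twisted polynomials of covers that we know of also pass through the induced module. Friedl and Vidussi~\cite[Section~3]{fv} state the first part for all finite covers. Dunfield, Friedl, and Jackson~\cite[Lemma~3.3]{dfj} and Friedl and Nagel~\cite[Lemma~2.3]{fn} prove versions of it for Reidemeister torsion by matching bases of lifted cells. The quickest way we know to do the second part is to quote the classical criterion that a direct sum whose summands are permuted transitively is induced from the stabilizer of one summand~\cite[Section~III.5]{brown}. That criterion rests in turn on the decomposition of an induced module over cosets.

\vskip.1in
\noindent{\bf Results.}
Theorem~\ref{main} recovers the theorem of~\cite{hkl} in one step, at the level of chain complexes and under weaker hypotheses. We start from the matrices rather than from the character. In the twisted chain complex of $X$, the relation $w\otimes c=w\gamma\otimes\gamma^{-1}c$ lets one move a coefficient from any coordinate line to the first. The element $\gamma$ which does this is unique up to $\pi_1(X_p)$, and that ambiguity is exactly the relation defining the twisted chain complex of $X_p$.

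Thus the induced module, its coset decomposition, its identification with the matrices, and Shapiro's Lemma are together replaced by a check that one formula is well defined. No coset representatives or lifts of cells are chosen. The idea of looking at permuted summands is taken from the criterion just mentioned, and the isomorphism we obtain is the same one that Shapiro's Lemma provides. What we offer is the shorter route to it.

\section{Twisted Homology and Metabelian Representations}\label{setup}

This section fixes notation, following~\cite{hkl}. Let $X$ be a connected $CW$--complex with fundamental group $\pi$, and write $C_*$ for the cellular chain complex of its universal cover, a complex of left $\zz[\pi]$--modules. Fix positive integers $p$ and $q$ and a primitive $q$th root of unity $\zeta_q$, and put $\Lambda=\qq[\zeta_q]\var$.

For a $(\Lambda,\zz[\pi])$--bimodule $M$, the $\Lambda$--module $H_*(X;M)$ is the homology of
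$$C_*(X;M)=M\otimes_{\zz[\pi]}C_*.$$
If $H_1(X;M)$ is finitely generated, as it is when $X$ is finite, then it has the form $\bigoplus_j\Lambda/(d_j)$. The {\em twisted Alexander polynomial} is then $\Delta_{X,M}=\prod_j d_j$, defined up to units of $\Lambda$.

The coefficient modules to be compared are built from the following data.

\begin{itemize}
\item A homomorphism $\epsilon\co\pi\to\zz$ and an element $m\in\pi$ with $\epsilon(m)=1$. We write $X_p$ for the cover with group $\pi_p=\epsilon^{-1}(p\zz)$.
\item An abelian group $V$, an automorphism $x$ of $V$ with $x^p=1$, and a homomorphism $\chi\co V\to\zz_q$.
\item A homomorphism $\rho\co\pi_p\to V$ with $\rho(m^p)=0$ which is {\em equivariant}, meaning that $\rho(mhm^{-1})=x\cdot\rho(h)$ for all $h\in\pi_p$.
\end{itemize}

This includes the setting of~\cite[Section~7]{hkl}, where $p$ and $q$ are distinct primes, $V$ is an irreducible $\ff_q[\zz_p]$--module, and $\rho\neq0$. There $\rho(m^p)=0$ is assumed if $x$ acts trivially. Otherwise it is automatic, since $x$ fixes $\rho(m^p)$ and a nontrivial irreducible module has no nonzero fixed vector.

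On the cover, the coefficient module is $\Lambda$, with $h\in\pi_p$ acting as multiplication by
\begin{equation}\label{char}
\lambda(h)=t^{\epsilon(h)/p}\,\zeta_q^{\chi(\rho(h))}.
\end{equation}
The spaces $X_p$ and $X$ have the same universal cover, so $C_*(X_p;\Lambda)=\Lambda\otimes_{\zz[\pi_p]}C_*$.

On the base, the coefficient module is the space $\Lambda^p$ of row vectors, with standard basis $e_0,\dots,e_{p-1}$. For $v\in V$ set
$$A=\begin{pmatrix}0&I_{p-1}\\ t&0\end{pmatrix},\qquad
D(v)=\operatorname{diag}\big(\zeta_q^{\chi(v)},\zeta_q^{\chi(x\cdot v)},\dots,\zeta_q^{\chi(x^{p-1}\cdot v)}\big),$$
where $A=(t)$ if $p=1$. Each element of $\pi$ is uniquely $m^jg$ with $j\in\zz$ and $g\in\ker\epsilon$, and it acts on the right by
\begin{equation}\label{rep}
\Phi(m^jg)=A^jD(\rho(g)).
\end{equation}
This is a representation because $D\circ\rho$ is a homomorphism and
$$AD(\rho(g))A^{-1}=D(x\cdot\rho(g))=D(\rho(mgm^{-1})).$$
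Formulas (\ref{char}) and (\ref{rep}) are the actions (7.1) and (7.2) of~\cite{hkl}, pulled back by the maps denoted there by $\epsilon\times\rho$ and $\tilde\rho$.

\section{The Isomorphism}

\begin{theorem}\label{main}
With the actions {\rm(\ref{char})} and {\rm(\ref{rep})}, the formula $f\otimes c\mapsto fe_0\otimes c$ defines an isomorphism of $\Lambda$--chain complexes $C_*(X_p;\Lambda)\to C_*(X;\Lambda^p)$. In particular $H_n(X_p;\Lambda)\cong H_n(X;\Lambda^p)$ as $\Lambda$--modules for every $n$, and the twisted polynomials, when defined, satisfy
$$\Delta_{X_p,\Lambda}(t)=\Delta_{X,\Lambda^p}(t).$$
\end{theorem}

\begin{proof}
Write $\Lambda^p=\bigoplus_i L_i$, where $L_i=\Lambda e_i$ and indices are read modulo $p$. The matrix $A$ shifts these lines by one step and $D(v)$ preserves each of them, so
\begin{equation}\label{shift}
L_i\,\gamma=L_{i+\epsilon(\gamma)}\quad\text{for }\gamma\in\pi.
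\end{equation}
Since $A^p=tI$ and $\rho(m^p)=0$, an element $h\in\pi_p$ acts by $t^{\epsilon(h)/p}D(\rho(h))$, and so acts on $L_0$ by $\lambda(h)$. We may therefore identify $C_*(X_p;\Lambda)$ with $L_0\otimes_{\zz[\pi_p]}C_*$. The map in the statement becomes the $\Lambda$--linear chain map
$$\iota\co L_0\otimes_{\zz[\pi_p]}C_*\to\Lambda^p\otimes_{\zz[\pi]}C_*$$
given by the inclusion $L_0\subset\Lambda^p$.

To invert $\iota$, let $w\in L_i$ and $c\in C_*$, take any $\gamma\in\pi$ carrying $L_i$ to $L_0$, and set
$$r(w,c)=w\gamma\otimes\gamma^{-1}c\ \in\ L_0\otimes_{\zz[\pi_p]}C_*.$$
By (\ref{shift}) such a $\gamma$ exists, and any other is $\gamma h$ with $h\in\pi_p$. The value does not depend on the choice, because $h$ passes across the tensor sign. Extend $r$ additively in $w$ to a biadditive map on $\Lambda^p\times C_*$. For $w\in L_i$ and $\delta\in\pi$, the element $\delta^{-1}\gamma$ carries $L_i\delta$ to $L_0$, and hence
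$$r(w\delta,c)=w\gamma\otimes\gamma^{-1}\delta c=r(w,\delta c).$$
Thus $r$ is defined on $\Lambda^p\otimes_{\zz[\pi]}C_*$. Taking $\gamma=1$ when $i=0$ shows that $r\iota$ is the identity. So is $\iota r$, since $w\gamma\otimes\gamma^{-1}c=w\otimes c$ over $\zz[\pi]$.
\end{proof}

\noindent{\bf Remark.} If $\sigma$ is a cell of the universal cover and $0\le i<p$, then the isomorphism takes $1\otimes m^i\sigma$ to $e_i\otimes\sigma$. This recovers the correspondence of bases used in~\cite{dfj, fn} to compare Reidemeister torsions.

\section{Example: the knot $12_{a169}$}

We illustrate the map $r$ with the representation used for $12_{a169}$ in~\cite[Section~10]{hkl}, where $p=3$ and $q=5$. One of the Wirtinger generators, which we call $y$, has $\chi(\rho(m^{-1}y))=4$, and
$$\Phi(m)=\begin{pmatrix}0&1&0\\0&0&1\\t&0&0\end{pmatrix},\qquad
\Phi(y)=\begin{pmatrix}0&\zeta_5^{-2}&0\\0&0&\zeta_5^{-2}\\ \zeta_5^4t&0&0\end{pmatrix}.$$
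Either meridian moves $e_2\otimes c$ to the first coordinate line. Using $m$ gives $te_0\otimes m^{-1}c$, and using $y$ gives $\zeta_5^4te_0\otimes y^{-1}c$. These are the same chain of $X_3$: we have $m^{-1}c=(m^{-1}y)y^{-1}c$, and $m^{-1}y$ is a loop in $X_3$ on which $\lambda$ takes the value $\zeta_5^4$.

\end{document}
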